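\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\let\le\leqslant
\let\ge\geqslant
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\idim}{d}
\DeclareMathOperator{\Inc}{Inc}

\begin{document}

\title{On the growth of dimension in posets excluding a standard example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for each fixed $d\ge3$, an $n$-element poset with no induced standard example of order $d$ has dimension at most $n^{1-1/(d-1)+o(1)}$.
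The previous exponent was $1-1/(2^{d-1}-1)$, and no exponent below $1-1/(d-2)$ is possible.
For $d=3$ our bound is $n^{1/2+o(1)}$. We also construct $S_3$-free posets of dimension at least $n^{59/176-o(1)}$, so the known lower bound $1/3$ on the exponent is not tight.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{dimension} $\dim(P)$ of a poset $P$, defined by Dushnik and Miller~\cite{DM41}, is the smallest number of linear orders whose intersection is $P$.
For $d\ge2$, the \emph{standard example} $S_d$ is the poset on $a_1,\dots,a_d,b_1,\dots,b_d$ whose strict relations are $a_i<b_j$ for $i\ne j$.
It has dimension $d$.
A poset is \emph{$S_d$-free} if none of its induced subposets is isomorphic to $S_d$.
Such posets can still have large dimension, and we are interested in how large. Let
\[
f(d,n)=\max\{\dim(P): P\text{ is $S_d$-free and }|P|=n\},
\qquad
\gamma_d=\limsup_{n\to\infty}\frac{\log f(d,n)}{\log n}.
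\]

The $S_2$-free posets are the interval orders~\cite{Fis70}, and $f(2,n)=\Theta(\log\log n)$, see~\cite{FHRT}.
For $d\ge3$, Bir\'o, Hamburger, and P\'or~\cite{BHP15} showed that $f(d,n)=o(n)$, while Bir\'o, Hamburger, Kierstead, P\'or, Trotter, and Wang~\cite{BHKPTW20} showed that $\gamma_d\ge1-\frac{2d-1}{d(d-1)}$.
The best bounds so far are due to Hodor, Micek, and Trotter~\cite{HMT}:
\[
\frac13\le\gamma_3\le\frac23
\qquad\text{and}\qquad
1-\frac1{d-2}\le\gamma_d\le1-\frac1{2^{d-1}-1}\quad\text{for }d\ge4.
\]
These leave open whether $1/(1-\gamma_d)$ grows linearly in $d$, exponentially, or at some rate in between.
We prove that the growth is linear.

\begin{theorem}\label{thm:upper}
For every integer $d\ge3$, there is a constant $C$ such that for all $n\ge4$,
\[
f(d,n)\le n^{1-\frac1{d-1}}\cdot 2^{C(\log n)^{2/3}(\log\log n)^{1/3}}.
\]
\end{theorem}

Together with the lower bounds of~\cite{HMT}, this places $1/(1-\gamma_d)$ between two consecutive integers.

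\begin{corollary}
For every integer $d\ge3$, we have $1-\frac1{d-2}\le\gamma_d\le1-\frac1{d-1}$.
In particular, $\gamma_d=1-\frac1d+\Oh(d^{-2})$.
\end{corollary}

The value of $\gamma_3$ is singled out as an open problem in~\cite{HMT}.
The lower bound $1/3$ comes from extremal graphs with no cycle of length $6$, and one might expect it to be the answer.
It is not.

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that $f(3,n)=\Omega(n^{59/176}/\log^Cn)$. In particular,
\[
\gamma_3\ge\frac{59}{176}=\frac13+\frac1{528}.
\]
\end{theorem}

We do not determine $\gamma_d$ exactly for any $d\ge3$. For $d=3$, the remaining range is $59/176\le\gamma_3\le1/2$.
For $d=4$, it is $1/2\le\gamma_4\le2/3$, and here the problem meets a classical one.
The comparability graph of $S_4$ is the cube.
By the counting argument of~\cite[Lemma~11]{HMT}, a proof of $\gamma_4<3/5$ would improve the exponent in the bound $\Oh(n^{8/5})$ of Erd\H{o}s and Simonovits~\cite{ES70} on the Tur\'an number of the cube.

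\section{Preliminaries}

Posets are finite, $\log$ has base $2$, and $[k]=\{1,\dots,k\}$.
A \emph{bipartite poset} $P=(A,B)$ is a poset on the disjoint union of $A$ and $B$ in which every strict relation has the form $a<b$ with $a\in A$ and $b\in B$.
We write $D(b)=\{a\in A:a<b\}$ and $U(a)=\{b\in B:a<b\}$.
For $Z\subseteq B$, let $D(Z)=\bigcap_{z\in Z}D(z)$, with $D(\emptyset)=A$.
The set of incomparable pairs $(a,b)\in A\times B$ is denoted by $\Inc(P)$.

A linear order on $A$ \emph{reverses} $(a,b)\in\Inc(P)$ if all elements of $D(b)$ precede $a$.
For $I\subseteq\Inc(P)$, let $\idim(P,I)$ be the least positive number of linear orders on $A$ such that each pair in $I$ is reversed by one of them, as in~\cite{HMT}.
This parameter is at most $|A|$ when $A\neq\emptyset$, and it is subadditive in $I$.
If $I\subseteq A'\times B'$ for some $A'\subseteq A$ and $B'\subseteq B$, then
\begin{equation}\label{eq:restrict}
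\idim(P,I)\le\idim(P[A'\cup B'],I),
\end{equation}
because we can put $A\setminus A'$ at the beginning of every order.

\section{The upper bound}

The proof has two parts.
First, we show that few orders suffice when the downsets are structured by a tree (Lemma~\ref{lem:tame}).
Then we show that every $S_d$-free bipartite poset $(A,B)$ has this structure on a suitable random subset of $A$ of size about $|A|^{1/(d-1)}$.

\subsection{Reducing to bipartite posets}

The next lemma is obtained by taking Kimble's split~\cite{Kim73} of $P$. It combines results of~\cite{BHP15,T92}; see~\cite[Lemmas~3 and~4]{HMT}.

\begin{lemma}\label{lem:split}
Let $d\ge3$ and let $P$ be an $n$-element $S_d$-free poset.
There is an $S_d$-free bipartite poset $Q=(A,B)$ with $|A|=|B|=n$ and $\dim(P)\le\idim(Q,\Inc(Q))+1$.
\end{lemma}

A set $Z\subseteq B$ is \emph{irredundant} if $D(Z\setminus\{z\})\not\subseteq D(z)$ for every $z\in Z$.
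We use $S_d$-freeness only through the following facts, which also underlie the proof in~\cite{HMT}.

\begin{lemma}\label{lem:basic}
Let $d\ge2$ and let $P=(A,B)$ be an $S_d$-free bipartite poset.
\begin{enumerate}
\item\label{it:irr} Irredundant subsets of $B$ have at most $d-1$ elements.
\item\label{it:link} If $d\ge3$ and $(u,v)\in\Inc(P)$, then $P[D(v)\cup U(u)]$ is $S_{d-1}$-free.
\item\label{it:chain} If $d=2$, then $\idim(P,\Inc(P))=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{it:irr}, any $d$ elements $z$ of an irredundant set $Z$, together with one element of $D(Z\setminus\{z\})\setminus D(z)$ for each of them, would induce $S_d$.
For \ref{it:link}, adding $u$ and $v$ to a copy of $S_{d-1}$ would give $S_d$.
For \ref{it:chain}, the sets $D(b)$ are nested, so some order on $A$ has all of them as initial segments.
\end{proof}

\subsection{Posets structured by a tree}

Let $P=(A,B)$ be a bipartite poset with $A=[K]^h$, the set of words of length $h$ over $[K]$.
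A \emph{block} is the set of all words with a given prefix.
A \emph{side block} of a word $a_1\dots a_h$ is a block given by a prefix $a_1\dots a_{i-1}c$ with $i\in[h]$ and $c\ne a_i$.
We say that $b\in B$ is \emph{tame at} $a\in A$ if every side block of $a$ is either contained in $D(b)$ or disjoint from $D(b)$.
The next lemma is an elementary statement in the spirit of the theorem of Joret, Micek, Pilipczuk, and Walczak~\cite{JMPW} on posets of bounded cliquewidth.

\begin{lemma}\label{lem:tame}
Let $d\ge2$, $K\ge1$, and $h\ge0$ be integers, and let $P=([K]^h,B)$ be an $S_d$-free bipartite poset.
Let $I\subseteq\Inc(P)$ be such that $b$ is tame at $a$ for all $(a,b)\in I$. Then
\[
\idim(P,I)\le(1+hK^2)^{d-2}.
\]
\end{lemma}
\begin{proof}
We use induction on $h$, for all $d$ at once.
The case $h=0$ is trivial, and the case $d=2$ is Lemma~\ref{lem:basic}\ref{it:chain}.
So let $h\ge1$ and $d\ge3$, and put $g=1+(h-1)K^2$.
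Let $A_i$ be the block of words starting with $i$, and let $Y_i=\{b\in B:A_i\subseteq D(b)\}$.
Rename the first letters so that $|Y_1|\ge\dots\ge|Y_K|$.
For $i<j$, let $I_{ij}=I\cap(A_i\times Y_j)$, and let $I_0$ be the set of all other pairs in $I$.

If $(a,b)\in I_0$ and $a\in A_i$, then by tameness $D(b)$ is disjoint from $A_j$ for all $j>i$.
By induction, for each $i$ there are $g^{d-2}$ orders on $A_i$ reversing all pairs of $I\cap(A_i\times B)$ in $P[A_i\cup B]$.
For each $k\in[g^{d-2}]$, concatenate the $k$-th orders on $A_1,\dots,A_K$, in this sequence.
This shows that $\idim(P,I_0)\le g^{d-2}$.

Now suppose that $(a,b)\in I_{ij}$. Then $b\in Y_j\setminus Y_i$.
As $|Y_i|\ge|Y_j|$, there is $v\in Y_i\setminus Y_j$. Choose $u\in A_j\setminus D(v)$.
We have $A_i\subseteq D(v)$ and $Y_j\subseteq U(u)$, so $P[A_i\cup Y_j]$ is $S_{d-1}$-free by Lemma~\ref{lem:basic}\ref{it:link}.
By induction and~\eqref{eq:restrict}, $\idim(P,I_{ij})\le g^{d-3}$.
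In total,
\[
\idim(P,I)\le g^{d-2}+K^2g^{d-3}=g^{d-3}(1+hK^2)\le(1+hK^2)^{d-2}.\qedhere
\]
\end{proof}

\subsection{A hierarchy of partitions}

For the rest of this section, fix $d\ge3$ and put $r=d-1$.
We construct nested partitions of $A$ that approximate all downsets well, inside every part and at every scale.
The exponent $1-1/r$ is familiar from the spanning trees with low crossing number of Chazelle and Welzl~\cite{CW89}, and Chan's partition trees~\cite{Chan12} are a geometric relative of our hierarchy.
One global bound on crossings would not be enough for us, as all crossings of a downset may lie close to the element that we want to put after it.

Let $R\subseteq B$. An element $b\in B$ \emph{exposes} $x\in A$ \emph{with respect to} $R$ if $x<b$ and $D(R\cap U(x))\not\subseteq D(b)$.
Enlarging $R$ never creates new exposed elements.
The next proof uses Clarkson's sampling argument~\cite{Cla95}; see also~\cite{GW01}.

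\begin{lemma}\label{lem:net}
Let $P=(A,B)$ be an $S_d$-free bipartite poset with $|B|\le n$, let $X\subseteq A$, and let $k$ be a positive integer.
There is $R\subseteq B$ with $|R|\le2rk\lceil\log 2n\rceil$ such that every $b\in B$ exposes at most $|X|/k$ elements of $X$ with respect to $R$.
\end{lemma}
\begin{proof}
We may assume that $X$ and $B$ are nonempty.
Put $g=2rk$, and draw $b_0,\dots,b_g$ independently from an arbitrary probability distribution on $B$.
Fix $x\in X$, and consider the indices $i$ such that $b_i$ exposes $x$ with respect to $\{b_j:j\ne i\}$.
The corresponding elements $b_i$ are distinct and form an irredundant set, so there are at most $r$ such indices.
By symmetry, the expected number of elements of $X$ exposed by $b_0$ with respect to $\{b_1,\dots,b_g\}$ is at most $r|X|/(g+1)\le|X|/(2k)$.

Thus, for every distribution on $B$, there is a set of size at most $g$ with respect to which a random $b$ exposes at most $|X|/(2k)$ elements of $X$ in expectation.
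By the minimax theorem, there is a random set $R_0\subseteq B$ of size at most $g$ such that this bound on the expectation holds for every fixed $b$.
By Markov's inequality, a fixed $b$ exposes more than $|X|/k$ elements of $X$ with respect to $R_0$ with probability at most $1/2$.
Let $R$ be the union of $\lceil\log2n\rceil$ independent copies of $R_0$.
Each $b$ violates the assertion with probability at most $1/(2n)$, so some outcome works for all $b$.
\end{proof}

In the next lemma, every part receives its own sets $R$, and these sets keep cutting all of its descendants.
The point is that the number of parts is nevertheless about the same as for a single set of size $M^t$.
As in the method of Clarkson and Shor~\cite{CS89}, we count parts by describing each one with few elements of $B$.

\begin{lemma}\label{lem:hierarchy}
Let $n$, $m$, and $M$ be positive integers, and put $\Lambda=16rm^4\lceil\log2n\rceil$.
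Let $P=(A,B)$ be an $S_d$-free bipartite poset with $A\ne\emptyset$ and $|B|\le n$.
There are partitions $\calP_0=\{A\},\calP_1,\dots,\calP_m$ of $A$, each refining the previous one, with the following properties. Here $X_t(x)$ is the part of $\calP_t$ containing $x$.
\begin{enumerate}
\item\label{it:approx} For all $0\le s<t\le m$, $X\in\calP_s$, and $b\in B$,
\[
|\{x\in X: x<b\text{ and }X_t(x)\not\subseteq D(b)\}|\le\frac{|X|}{4m^2M^{t-s}}.
\]
\item\label{it:count} For all $0\le t\le m$, we have $|\calP_t|\le(\Lambda M)^{rt}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Lambda_0=\Lambda/(2m^2)$.
Once $\calP_s$ is defined, for every $X\in\calP_s$ and every $t$ with $s<t\le m$, apply Lemma~\ref{lem:net} to $X$ with $k=4m^2M^{t-s}$.
This gives a set $R(X,s,t)$ of size at most $\Lambda_0M^{t-s}$, and we fix an enumeration of it.
Given $\calP_0,\dots,\calP_{t-1}$, let
\[
R_t(x)=\bigcup_{s<t}R(X_s(x),s,t).
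\]
This set depends only on $X_{t-1}(x)$.
We obtain $\calP_t$ by splitting each part of $\calP_{t-1}$ according to the value of $U(x)\cap R_t(x)$.

If $x\in X\in\calP_s$ and $s<t$, then $X_t(x)\subseteq D(R(X,s,t)\cap U(x))$.
So every $x$ counted in \ref{it:approx} is exposed by $b$ with respect to $R(X,s,t)$, which proves \ref{it:approx}.

We turn to \ref{it:count}.
An \emph{address} is a triple of integers $(s,s',i)$ with $0\le s<s'\le m$ and $1\le i\le\Lambda_0M^{s'-s}$. Its \emph{length} is $s'-s$.
Fix $t\in[m]$ and $x\in A$.
The address $(s,s',i)$ \emph{names} the $i$-th element of $R(X_s(x),s,s')$, if there is one.
Inside the notation $D(\cdot)$, addresses stand for the elements that they name.
Let $C_0=A$ and $C_j=C_{j-1}\cap D(U(x)\cap R_j(x))$ for $j\in[t]$. All these sets contain $x$.

Starting from $Z_{t+1}=\emptyset$, we define sets of addresses $Z_t,\dots,Z_1$ such that for every $j\in[t]$:
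\begin{enumerate}[(a)]
\item\label{it:a} every $(s,s',i)\in Z_j$ satisfies $s<j\le s'$ and names an element of $U(x)$;
\item\label{it:b} $C_{j-1}\cap D(Z_j)\subseteq C_j$;
\item\label{it:c} $C_{j-1}\cap D(Z_j\setminus\{z\})\not\subseteq D(z)$ for every $z\in Z_j$.
\end{enumerate}
Given $Z_{j+1}$, let $Z^\circ=\{(s,s',i)\in Z_{j+1}:s<j\}$.
Let $Z'$ be an inclusion-minimal set of addresses of the form $(s,j,i)$, naming elements of $U(x)$, such that $Z_j=Z^\circ\cup Z'$ satisfies~\ref{it:b}.
It exists because the set of all such addresses satisfies~\ref{it:b}.
Property~\ref{it:a} is clear.
For $z\in Z'$, property~\ref{it:c} follows from minimality.
For $z\in Z^\circ$, note that $C_j\subseteq C_{j-1}\cap D(Z')$, and therefore
\[
C_{j-1}\cap D(Z_j\setminus\{z\})\supseteq C_j\cap D(Z_{j+1}\setminus\{z\}).
\]
The right side is not contained in $D(z)$, by \ref{it:c} for $j+1$. This completes the construction.

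By \ref{it:c}, the addresses in $Z_j$ name distinct elements that form an irredundant set. Hence $|Z_j|\le r$.
Call $Z=Z_1\cup\dots\cup Z_t$ the \emph{code} of $x$.
By construction, an address $(s,s',i)\in Z$ belongs to $Z_j$ exactly when $s<j\le s'$.
So $Z$ determines every $Z_j$, and the total length of the addresses in $Z$ is $\sum_{j}|Z_j|\le rt$.

We claim that $Z$ determines $X_t(x)$.
Suppose that we have recovered $X_0(x),\dots,X_{j-1}(x)$ and $C_{j-1}$.
Then we know $R_j(x)$, and by \ref{it:a} we know the elements named by $Z_j$.
So we know the set $C=C_{j-1}\cap D(Z_j)$, which satisfies $x\in C\subseteq C_j$.
For $v\in R_j(x)$, we thus have $x<v$ if and only if $C\subseteq D(v)$.
This gives $U(x)\cap R_j(x)$, and with it $X_j(x)$ and $C_j$. The claim follows by induction on $j$.

It remains to count codes.
Let $c_j$ be the number of sequences of addresses with total length at most $j$.
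We show that $c_j\le(\Lambda M)^j$. We have $c_0=1$.
For $j\ge1$, distinguishing the first address of a nonempty sequence and using induction, we get
\[
c_j\le1+\sum_{\substack{0\le s<s'\le m\\ s'-s\le j}}\Lambda_0M^{s'-s}(\Lambda M)^{j-(s'-s)}
\le1+\frac{m^2\Lambda_0}{\Lambda}(\Lambda M)^j\le(\Lambda M)^j.
\]
Therefore $|\calP_t|\le c_{rt}\le(\Lambda M)^{rt}$.
\end{proof}

\subsection{Constructing a realizer}

We now sample from the hierarchy.

\begin{lemma}\label{lem:half}
Let $n,h\ge2$ be integers, and put $m=h^2$ and $\Lambda=16rm^4\lceil\log2n\rceil$.
Let $P=(A,B)$ be an $S_d$-free bipartite poset with $1\le|A|\le n$ and $|B|\le n$.
There is $A'\subseteq A$ with $|A'|\ge|A|/2$ such that
\[
\idim\bigl(P,\Inc(P)\cap(A'\times B)\bigr)\le\Lambda^{2rm}\,n^{1-\frac1r+\frac2h}.
\]
\end{lemma}
\begin{proof}
If $|A|<\Lambda^{rm}$, take $A'=A$.
Otherwise, let $M=\lfloor|A|^{1/(rm)}/\Lambda\rfloor\ge1$, and take the partitions $\calP_0,\dots,\calP_m$ from Lemma~\ref{lem:hierarchy}.
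Let $\calP_{m+1}$ be the partition of $A$ into singletons.
Let $A'$ be the set of all $a\in A$ with
\begin{equation}\label{eq:large}
|X_s(a)|\ge4mM^{m-s}\quad\text{for all }0\le s<m.
\end{equation}
By Lemma~\ref{lem:hierarchy}\ref{it:count},
\[
|A\setminus A'|\le\sum_{s=0}^{m-1}(\Lambda M)^{rs}\cdot4mM^{m-s}\le4m^2\Lambda^{r(m-1)}M^{rm}\le\frac{(\Lambda M)^{rm}}2\le\frac{|A|}2.
\]

For $t\in[m+1]$, let $M_t=1$ if $h$ divides $t$ or $t=m+1$, and let $M_t=M$ otherwise.
Consider the rooted tree of depth $m+1$ in which every node at depth $t-1$ has $M_t$ children.
Put $K=M^{h-1}$.
We identify the leaves with $[K]^h$ so that the blocks are the sets of leaves below the nodes at depths $0,h,2h,\dots,m$.

We assign a random part $X_w\in\calP_t$ to every node $w$ at depth $t$.
The root receives $A$.
Each child of a node $w$ independently chooses a part of the next partition contained in $X_w$, with probability proportional to its size.
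A leaf $\ell$ receives a singleton $\{x_\ell\}$, and $x_\ell$ is uniformly distributed in $A$.
Define a bipartite poset $Q=([K]^h,B)$ by letting $\ell<b$ whenever $x_\ell<b$ in $P$.
It is $S_d$-free, because leaves with the same $x_\ell$ have the same upset.

Fix $(a,b)\in\Inc(P)$ with $a\in A'$, fix a leaf $\ell$, and condition on $x_\ell=a$.
Say that a node $z$ \emph{branches off at} $s$ if $z$ is not on the path from the root to $\ell$ and its last ancestor on this path has depth $s$.
If such a node has depth $t$, then $X_z$ is distributed as $X_t(x)$ for a uniformly random $x\in X_s(a)$.
We bound the conditional probabilities of two events.

\emph{The first event is that $x_{\ell'}=a$ for some leaf $\ell'\ne\ell$.}
Every other leaf branches off at some $s<m$, and at most $M^{m-s}$ leaves branch off at $s$.
By~\eqref{eq:large}, the probability is at most $\sum_{s<m}M^{m-s}/|X_s(a)|\le1/4$.

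\emph{The second event is that $b$ is not tame at $\ell$ in $Q$.}
In this case there is a node $w$, at a depth $c$ divisible by $h$ and branching off at some $s<c$, with leaves $\ell_1,\ell_2$ below it such that $x_{\ell_1}<b$ and $x_{\ell_2}\not<b$.
Then $X_w\not\subseteq D(b)$ and $X_{\ell_1}\subseteq D(b)$.
So the path from $w$ to $\ell_1$ contains a node $z$, at a depth $t+1$ with $c\le t\le m$, such that
\begin{equation}\label{eq:harmful}
X_z\subseteq D(b),\text{ but the part assigned to the parent of $z$ is not contained in }D(b).
\end{equation}
Fix $s$ and $t$ with $0\le s<t\le m$ such that $(s,t]$ contains a multiple of $h$.
At most $M_{s+1}\cdots M_{t+1}\le M^{t-s}$ nodes at depth $t+1$ branch off at $s$, as one of the factors equals $1$.
By Lemma~\ref{lem:hierarchy}\ref{it:approx}, each of them satisfies~\eqref{eq:harmful} with probability at most $1/(4m^2M^{t-s})$.
There are at most $m^2$ choices of $(s,t)$, so the second event has probability at most $1/4$.

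Hence, with unconditional probability at least $1/(2|A|)$, the leaf $\ell$ is the only leaf with $x_\ell=a$, and $b$ is tame at $\ell$.
These events are disjoint for different $\ell$.
So with probability at least $K^h/(2|A|)$, the pair $(a,b)$ is \emph{captured}, meaning that $b$ is tame at some leaf $\ell$ with $x_\ell=a$.

For every outcome, Lemma~\ref{lem:tame} gives at most $(1+hK^2)^{r-1}$ orders on the leaves that reverse all $(\ell,b)\in\Inc(Q)$ with $b$ tame at $\ell$.
We turn each of them into an order on $A$: first list the elements that are not of the form $x_\ell$, and then list the others in the order of their last occurrences.
The resulting orders reverse all captured pairs.

Repeat the experiment independently $\lceil4|A|K^{-h}\log n\rceil\le5|A|K^{-h}\log n$ times.
A fixed pair in $\Inc(P)\cap(A'\times B)$ is never captured with probability less than $n^{-2}$.
Thus some sequence of outcomes captures all of these pairs.
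By the choice of $M$, we have $K\le M^h\le n^{1/(rh)}$ and $M^m\ge|A|^{1/r}/(2\Lambda)^m$.
Since $K^h=M^m/M^h$, the number of orders used is at most
\[
5\log n\cdot(2\Lambda)^mn^{1-\frac1r+\frac1{rh}}\cdot(2h)^{r-1}n^{\frac{2(r-1)}{rh}}
\le\Lambda^{2m+r}n^{1-\frac1r+\frac2h}\le\Lambda^{2rm}n^{1-\frac1r+\frac2h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $P$ be an $n$-element $S_d$-free poset, and take $Q=(A,B)$ from Lemma~\ref{lem:split}.
Apply Lemma~\ref{lem:half} to $Q$, delete $A'$, and repeat.
After at most $1+\log n$ rounds, no element of $A$ is left.
By~\eqref{eq:restrict} and subadditivity, for every integer $h\ge2$,
\[
\dim(P)\le1+(1+\log n)\,\Lambda^{2rh^2}n^{1-\frac1r+\frac2h}.
\]
Take $h=1+\lceil(\log n/\log\log n)^{1/3}\rceil$.
Then $\log\Lambda=\Oh_d(\log\log n)$, so both $2rh^2\log\Lambda$ and $(2/h)\log n$ are $\Oh_d((\log n)^{2/3}(\log\log n)^{1/3})$.
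\end{proof}

\section{The lower bound}

In this section, we prove Theorem~\ref{thm:lower}.
We replace the vertices of a generalized quadrangle by copies of smaller $S_3$-free posets, so that the lower bounds on dimension multiply.
The resulting comparability graphs contain many cycles of length $6$, but no induced one.
We do this twice.
The first step uses an unbalanced quadrangle and beats the exponent $1/3$ in terms of the number of minimal elements. The second step balances the two sides.

\subsection{Gadgets and generalized quadrangles}

A \emph{gadget} $\Gamma=(A,B,I)$ is an $S_3$-free bipartite poset $(A,B)$ together with a nonempty set $I$ of incomparable pairs in $A\times B$.
Let $\Delta(\Gamma)$ be the largest number of pairs in $I$ that share an element of $B$.
Let $\rho(\Gamma)$ be the largest number of pairs in $I$ reversed by one linear order on $A$, and put $w(\Gamma)=\rho(\Gamma)/\Delta(\Gamma)$.
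All pairs containing a given $b$ can be reversed at once, so $w(\Gamma)\ge1$.
A linear extension with $b$ before $a$ induces an order on $A$ that reverses $(a,b)$. Therefore
\begin{equation}\label{eq:ratio}
\dim(\Gamma)\ge|I|/\rho(\Gamma).
\end{equation}

Let $H$ be a biregular bipartite graph with parts $V,V'$ and edge set $E$.
Its \emph{density} is $p=|E|/(|V||V'|)$. Let $\sigma$ be the second largest singular value of its $V\times V'$ incidence matrix.
Subtracting $p$ from every entry leaves a matrix of operator norm $\sigma$.
This gives the expander mixing lemma (see~\cite{Hae95}): the number of edges between $S\subseteq V$ and $T\subseteq V'$ satisfies
\begin{equation}\label{eq:mixing}
e(S,T)\ge p|S||T|-\sigma\sqrt{|S||T|}.
\end{equation}

We need the following classical facts on incidence graphs of generalized quadrangles.

\begin{theorem}[{see~\cite[Sections~1.2 and~3.1]{PT09}}]\label{thm:gq}
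Let $q$ be a prime power, and let $(s,t)$ be $(q,q)$ or $(q^2,q^3)$.
There is a bipartite graph $H(s,t)$ with no cycle of length $4$ or $6$, whose part $V$ has $(t+1)(st+1)$ vertices of degree $s+1$, and whose part $V'$ has $(s+1)(st+1)$ vertices of degree $t+1$.
It has $p=1/(st+1)$ and $\sigma=\sqrt{s+t}$.
\end{theorem}

Our starting gadget is essentially the explicit example of~\cite[Section~4.2]{HMT}.

\begin{lemma}\label{lem:base}
For every prime power $k$, there is a gadget $\Gamma=(A,B,I)$ with $|A|=|B|=\Theta(k^3)$, $\Delta(\Gamma)=|I|/|B|=\Theta(k^3)$, and $w(\Gamma)=\Oh(k^2\log k)$.
\end{lemma}
\begin{proof}
View $H(k,k)$ as a bipartite poset $(A,B)$, and let $I$ consist of all incomparable pairs in $A\times B$.
The poset is $S_3$-free, since the comparability graph of $S_3$ is a cycle of length $6$.
Fix an order on $A$, and let $a$ be its $i$-th element from the end.
If $(a,b)$ is reversed, then $b$ has no neighbor among the last $i$ elements.
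By~\eqref{eq:mixing}, at most $\sigma^2/(p^2i)=\Oh(k^5/i)$ elements $b$ have this property.
Summing over $i$ gives $\rho(\Gamma)=\Oh(k^5\log k)$.
\end{proof}

\subsection{Gluing gadgets along a graph}

\begin{lemma}\label{lem:glue}
Let $H$ be a biregular bipartite graph with no cycle of length $4$ or $6$, with parts $V,V'$, edge set $E\ne\emptyset$, and parameters $p,\sigma$ as above.
Let $\Gamma=(A,B,I)$ and $\Gamma'=(A',B',I')$ be gadgets with parameters $\Delta,w$ and $\Delta',w'$, respectively.
Put $N=\max\{4,|V|+|V'|,|B|,|B'|\}$ and
\[
\Phi=\frac{w'|V|}{|B'|}+\frac{w|V'|}{|B|}+\frac{w+w'+\sigma\sqrt{w+w'}}{p}.
\]
There is a gadget $Q=(V\times A,\,V'\times A',\,J)$ with
\[
|J|\ge\frac{|E|}4\cdot\frac{|I|}{|B|}\cdot\frac{|I'|}{|B'|},\qquad
\Delta(Q)\le\frac{|E|}{|V'|}\,\Delta,\qquad
\rho(Q)=\Oh(\Delta\Delta'\,\Phi\log^3N),
\]
where the implied constant is absolute.
\end{lemma}
\begin{proof}
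Independently for each edge of $H$, declare it \emph{full} with probability $1/2$, and otherwise give it a uniformly random \emph{label} $(b,b')\in B\times B'$.
Let $(v,a)<(v',a')$ in $Q$ when $vv'\in E$ and one of the following holds:
\begin{itemize}
\item $vv'$ is full;
\item $vv'$ has a label $(b,b')$ such that $a<b$ in $\Gamma$ or $a'<b'$ in $\Gamma'$.
\end{itemize}
For every edge $vv'$ with a label $(b,b')$, put into $J$ all pairs $((v,a),(v',a'))$ with $(a,b)\in I$ and $(a',b')\in I'$.
These pairs are incomparable in $Q$, and we say that they lie \emph{over} $vv'$.
The bound on $\Delta(Q)$ is immediate.

\smallskip
\emph{Step 1: $Q$ is $S_3$-free.}
Suppose that $x_i=(v_i,a_i)$ and $y_i=(v_i',a_i')$, for $i\in[3]$, satisfy $x_i<y_j$ exactly when $i\ne j$.
Then $v_iv_j'\in E$ for $i\ne j$.

Assume that $v_1=v_2\ne v_3$.
Both $v_1$ and $v_3$ are adjacent to both $v_1'$ and $v_2'$, so $v_1'=v_2'$, as $H$ has no cycle of length $4$.
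Since $x_1\not<y_1$ and $x_2\not<y_2$, the edge $v_1v_1'$ has a label $(b,b')$ with $a_1\not<b$ and $a_2'\not<b'$.
This contradicts $x_1<y_2$.
By symmetry, the $v_i$ are all equal or all distinct, and so are the $v_i'$.
As $H$ has no cycle of length $6$, we may assume by symmetry that $v_1=v_2=v_3=v$.
Since $x_j\not<y_j$, the edge $vv_j'$ has a label $(b_j,b_j')$ with $a_j'\not<b_j'$.
Hence $x_i<y_j$ if and only if $a_i<b_j$.
This gives a copy of $S_3$ in $\Gamma$, a contradiction.

\smallskip
\emph{Step 2: choosing the labels.}
Put $\lambda=\lceil6\log N\rceil$.
Given a linear order on a set $W\subseteq V\cup V'$, call an edge $vv'$ of $H[W]$, with $v\in V$ and $v'\in V'$, \emph{backward} if $v'$ precedes $v$.
We require the following properties.
\begin{enumerate}[(P1)]
\item\label{P1} For every linearly ordered $W\subseteq V\cup V'$ with no full backward edge, there are at most $\lambda|W|$ backward edges.
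\item\label{P2} Let $\beta\in[|B'|]$, let $v_1',\dots,v_k'\in V'$ be distinct, and let $Z_1,\dots,Z_k\subseteq B'$ have size at most $\beta$.
Call an edge $vv_i'$ a \emph{hit} if it has a label in $B\times Z_i$ and there is no full edge $vv_j'$ with $j<i$.
Then there are at most $6\beta|V|/|B'|+4\lambda k\beta$ hits.
\item\label{P3} Property~\ref{P2} holds with the roles of $(V,B)$ and $(V',B')$ exchanged.
\end{enumerate}
Property~\ref{P1} fails with probability at most $\sum_{k\ge1}N^k2^{-\lambda k}\le2N^{-5}$.

For~\ref{P2}, fix all the data, put $\theta=\beta/|B'|$, and let $\xi_v$ be the number of hits at $v\in V$.
These variables are independent.
Reveal the edges $vv_i'$ in the order of increasing $i$.
Each is full with probability $1/2$, and has a label in $B\times Z_i$ with probability at most $\theta/2$.
So $\mathbb P(\xi_v\ge j)\le\eta^j$, where $\eta=\theta/(1+\theta)\le1/2$. Hence
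\[
\mathbb E\bigl[(3/2)^{\xi_v}\bigr]\le1+\tfrac12\sum_{j\ge1}(3/2)^{j-1}\eta^j\le1+2\eta\le e^{2\theta}.
\]
As $\ln(3/2)>1/3$, Markov's inequality shows that $\sum_v\xi_v>6\theta|V|+4\lambda k\beta$ has probability at most $e^{-4\lambda k\beta/3}\le N^{-11k\beta}$.
For given $k,\beta\ge1$, there are at most $(N(N+1)^\beta)^k\le N^{3k\beta}$ choices of the data.
So \ref{P2} fails with probability at most $\sum_{k,\beta\ge1}N^{-8k\beta}\le2N^{-8}$, and the same holds for~\ref{P3}.

Altogether, the three properties hold with probability at least $1-N^{-2}/4$.
Put $\mu=|E||I||I'|/(|B||B'|)$.
We have $\mathbb E|J|=\mu/2$, and always $|J|\le|E||I||I'|\le N^2\mu$.
So the outcomes violating one of the properties contribute at most $\mu/4$ to $\mathbb E|J|$.
We fix an outcome with \ref{P1}--\ref{P3} and $|J|\ge\mu/4$.

\smallskip
\emph{Step 3: bounding $\rho(Q)$.}
Fix a linear order on $V\times A$.
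Extend it to a linear extension $L$ of $Q$ by inserting each $y\in V'\times A'$ as early as possible.
A reversed pair $(x,y)$ then has $y$ before $x$ in $L$.
For $e\in E$, let $\psi(e)\in[0,1]$ be the number of pairs $(x,y)\in J$ over $e$ with $y$ before $x$, divided by $\Delta\Delta'$.
It suffices to show that $\sum_e\psi(e)=\Oh(\lambda^3\Phi)$.

Order $V\cup V'$ by placing each $v\in V$ at the last element of $\{v\}\times A$ in $L$, and each $v'\in V'$ at the first element of $\{v'\}\times A'$.
No full edge is backward, and every edge $e$ with $\psi(e)>0$ is backward.
By~\ref{P1}, every nonempty subgraph of the graph of backward edges has a vertex of degree at most $2\lambda$.
Removing such vertices one by one, we split the backward edges into sets $F$ and $F'$, where each vertex of $V$ meets at most $2\lambda$ edges of $F$, and each vertex of $V'$ meets at most $2\lambda$ edges of $F'$.
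We bound $\sum_{e\in F}\psi(e)$.
The argument for $F'$ is symmetric: turn $L$ upside down, exchange the two gadgets, and use~\ref{P3}.

For $v'\in V'$, let $L_{v'}$ be the order on $A'$ opposite to the one that $L$ induces on $\{v'\}\times A'$.
For $b'\in B'$, let $\varphi_{v'}(b')$ be the number of pairs $(a',b')\in I'$ reversed by $L_{v'}$, divided by $\Delta'$.
Then $\sum_{b'}\varphi_{v'}(b')\le w'$.
Suppose that $vv'$ has the label $(b,b')$, and that $((v,a),(v',a'))\in J$ has $(v',a')$ before $(v,a)$ in $L$.
For every $c<b'$ in $\Gamma'$, we have $(v,a)<(v',c)$ in $Q$, so $(v',c)$ comes after $(v',a')$ in $L$.
Thus $L_{v'}$ reverses $(a',b')$.
There are at most $\Delta$ choices of $a$, so
\begin{equation}\label{eq:local}
\psi(vv')\le\varphi_{v'}(b').
\end{equation}

Fix $\tau\in(0,1]$. Let $F_\tau=\{e\in F:\psi(e)\ge\tau\}$ and $\beta=\min\{|B'|,\lfloor w'/\tau\rfloor\}\ge1$.
Each set $Z_{v'}=\{b':\varphi_{v'}(b')\ge\tau\}$ has at most $\beta$ elements.
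Call $v'\in V'$ \emph{heavy} if it meets at least $8\lambda\beta$ edges of $F_\tau$.
There are at most $|F_\tau|/(8\lambda\beta)$ heavy vertices.
Apply~\ref{P2} to them, listed in our order, with the sets $Z_{v'}$.
Every edge $vv'\in F_\tau$ with $v'$ heavy is a hit.
Indeed, its label is in $B\times Z_{v'}$ by~\eqref{eq:local}, and all edges from $v$ to earlier heavy vertices are backward, hence not full.
So there are at most $6\beta|V|/|B'|+|F_\tau|/2$ such edges.
Writing $F^*$ for the set of the remaining edges of $F_\tau$, we get
\begin{equation}\label{eq:heavy}
|F_\tau|\le12\beta|V|/|B'|+2|F^*|.
\end{equation}

Suppose that $F^*\ne\emptyset$.
Sort its edges by the positions of their ends in $V'$, and let $v^*\in V'$ be the end of a median edge.
Let $T$ be the set of the $V'$-ends of those edges of $F^*$ whose $V'$-end is not after $v^*$.
Let $S$ be the set of the $V$-ends of those edges of $F^*$ whose $V'$-end is not before $v^*$.
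Each of these two sets of edges has size at least $|F^*|/2$, so
\[
|T|\ge\frac{|F^*|}{16\lambda\beta}\qquad\text{and}\qquad|S|\ge\frac{|F^*|}{4\lambda}.
\]
Every vertex of $S$ comes after $v^*$, so all edges of $H$ between $S$ and $T$ are backward.
By~\ref{P1} and~\eqref{eq:mixing},
\[
p|S||T|\le\lambda|S|+\lambda|T|+\sigma\sqrt{|S||T|}.
\]
Hence $|T|\le3\lambda/p$, or $|S|\le3\lambda/p$, or $\sqrt{|S||T|}\le3\sigma/p$.
In each case,
\[
|F^*|\le\bigl(48\lambda^2\beta+24\lambda\sigma\sqrt\beta\bigr)/p.
\]
Since $\beta\le w'/\tau$ and $\sqrt\beta\le\sqrt{w'}/\tau$, this and~\eqref{eq:heavy} give $|F_\tau|=\Oh(\lambda^2\Phi/\tau)$.
So the $i$-th largest value of $\psi$ on $F$ is $\Oh(\lambda^2\Phi/i)$.
Summing over $i\le|F|\le N^2$, we obtain $\sum_{e\in F}\psi(e)=\Oh(\lambda^3\Phi)$.
\end{proof}

\subsection{Two rounds of gluing}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $z\ge2$ be a power of $2$.
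The notation $\tOh$ and $\widetilde\Omega$ hides fixed powers of $\log z$.
Let $\Gamma_0$ be the gadget consisting of a single incomparable pair, so $\Delta(\Gamma_0)=w(\Gamma_0)=1$.
Let $\Gamma_1=(A_1,B_1,I_1)$ be given by Lemma~\ref{lem:base} with $k=z^3$.
Then $|A_1|$, $|B_1|$, and $\Delta(\Gamma_1)=|I_1|/|B_1|$ are $\Theta(z^9)$, and $w(\Gamma_1)=\tOh(z^6)$.

First apply Lemma~\ref{lem:glue} with $H=H(z^8,z^{12})$, $\Gamma=\Gamma_0$, and $\Gamma'=\Gamma_1$. Here
\[
|V|=\Theta(z^{32}),\quad|V'|=\Theta(z^{28}),\quad|E|=\Theta(z^{40}),\quad1/p=\Theta(z^{20}),\quad\sigma=\Theta(z^6),
\]
so $\Phi=\tOh(z^{6+32-9}+z^{28}+z^{6+20}+z^{6+3+20})=\tOh(z^{29})$.
We obtain a gadget $\Gamma_2=(A_2,B_2,I_2)$ with
\[
|A_2|=\Theta(z^{32}),\quad|B_2|=\Theta(z^{37}),\quad|I_2|=\Omega(z^{49}),\quad\Delta(\Gamma_2)=\Oh(z^{12}),\quad\rho(\Gamma_2)=\tOh(z^{38}).
\]
As $|I_2|/|B_2|\le\Delta(\Gamma_2)$, both of these quantities are $\Theta(z^{12})$. Hence $w(\Gamma_2)=\tOh(z^{26})$.

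Next apply Lemma~\ref{lem:glue} with $H=H(z^{48},z^{48})$ and $\Gamma=\Gamma'=\Gamma_2$. Now
\[
|V|=|V'|=\Theta(z^{144}),\quad|E|=\Theta(z^{192}),\quad1/p=\Theta(z^{96}),\quad\sigma=\Theta(z^{24}),
\]
so $\Phi=\tOh(z^{26+144-37}+z^{26+96}+z^{24+13+96})=\tOh(z^{133})$.
The resulting gadget $Q$ has $\Theta(z^{144+32})=\Theta(z^{176})$ elements, and it satisfies $|J|=\Omega(z^{192+24})$ and $\rho(Q)=\tOh(z^{24+133})$.
By~\eqref{eq:ratio}, $\dim(Q)=\widetilde\Omega(z^{59})$.

Given a large $n$, take the largest $z$ for which $Q$ has at most $n$ elements. Then $z=\Theta(n^{1/176})$.
Padding $Q$ with isolated elements gives an $n$-element $S_3$-free poset of dimension $\widetilde\Omega(n^{59/176})$.
\end{proof}

\section*{AI statement}
The new proofs and the text of this paper were produced by Claude, an AI model developed by Anthropic. They have not been refereed.

\end{document}
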